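\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Slopes and regularity of parabolic semigroups]{Sharp regularity in the slope problem for holomorphic semigroups in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trajectories of a parabolic semigroup in the unit disc may approach the Denjoy--Wolff point with a whole interval of slopes. For each interval we determine exactly how smooth the generator can be. In particular, the interval $[-\pi/2,\pi/2]$ occurs for a generator of class $C^{2,\omega}$ on the closed disc if and only if the modulus of continuity $\omega$ is not Lipschitz. The same thresholds hold in discrete iteration. We also describe all pairs formed by the set of slopes and the radial size of the generator, the latter taken up to bounded factors.
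\end{abstract}

\maketitle

\section{Introduction}

A \textsl{one-parameter semigroup} in the unit disc $\D$ is a family $(\varphi_t)_{t\ge0}$ of holomorphic self-maps of $\D$, continuous in $t$, with $\varphi_0=\mathrm{id}$ and $\varphi_{s+t}=\varphi_s\circ\varphi_t$. Berkson and Porta \cite{BP} showed that such a family is the flow of a holomorphic vector field $G$, its \textsl{generator}. The general theory is presented in \cite{BCD}.

We only consider semigroups without a common fixed point in $\D$. All their trajectories tend to one boundary point, the \textsl{Denjoy--Wolff point}, which we always normalize to be $1$. The generators are then exactly the functions $G(z)=(1-z)^2P(z)$ with $P$ holomorphic, $\Re P\ge0$ and $P\not\equiv0$. The semigroup is \textsl{parabolic} if $G(r)/(1-r)\to0$ as $r\to1^-$, and \textsl{hyperbolic} otherwise.

The \textsl{set of slopes} of a trajectory is the cluster set of $\Arg(1-\varphi_t(z))$ as $t\to+\infty$. In the hyperbolic case it is a point. In the parabolic case it is a closed subinterval of $[-\pi/2,\pi/2]$ independent of $z$ \cite[Theorem~2.9]{CD}, so we may speak of the set of slopes of the semigroup. The set of slopes of an orbit of a single self-map $\varphi$ with Denjoy--Wolff point $1$ is defined in the same way, and $\varphi$ is called parabolic if its angular derivative at $1$ equals $1$.

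It was conjectured that a parabolic semigroup always has a single slope. Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite{CDG}, and independently Betsakos \cite{Bet}, disproved this with examples whose set of slopes is $[-\pi/2,\pi/2]$. A non-tangential oscillating example appeared in \cite{BCDG}, and Kelgiannis \cite{Kel} realized every closed subinterval. Tangential and non-tangential convergence were characterized geometrically in \cite{BCDGZ}.

These examples are defined through Riemann maps, and their regularity is unclear, as pointed out in \cite{CCR2}. On the other hand, enough regularity does force a single slope. Put
\[
\kappa(\theta):=\frac{\pi}{\pi/2+|\theta|}\in[1,2],\qquad |\theta|\le\pi/2 .
\]
The closest earlier results that we know are the following.
\begin{itemize}
\item If $G(z)/(1-z)^{1+\nu}$ has a finite non-zero limit at $1$ for some $\nu>0$, then there is a single slope $\theta$, and $\nu\le\kappa(\theta)$; see \cite{ESY,EJ}.
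\item If $G(z)/(1-z)^3$ has a finite angular limit at $1$, then the only slope is $0$; see \cite[Section~4]{CZ}.
\item Contreras, Cruz-Zamorano and Rodr\'{\i}guez-Piazza \cite{CCR1,CCR2} realized every non-degenerate interval by a single self-map having an angular expansion of second order at $1$.
\end{itemize}

Our first theorem gives the exact threshold for each interval. A \textsl{modulus of continuity} is a positive non-decreasing function $\omega$ on $(0,+\infty)$ such that $\omega(0^+)=0$ and $\omega(r)/r$ is non-increasing. A holomorphic function $f$ in $\D$ belongs to $C^{2,\omega}(\overline\D)$ if $|f''(z)-f''(z')|\le C\omega(|z-z'|)$ in $\D$. For a closed interval $I\subset[-\pi/2,\pi/2]$ we write
\[
d:=\dist(0,I),\qquad \kappa_I:=\kappa(d).
\]

\begin{theorem}\label{T1}
Let $I\subset[-\pi/2,\pi/2]$ be a closed interval which is not a point, and let $\omega$ be a modulus of continuity. The following are equivalent:
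\begin{enumerate}
\item[(i)] $\displaystyle\lim_{r\to0^+}\frac{\omega(r)}r=+\infty$ \ and \ $\displaystyle\limsup_{r\to0^+}\frac{\log\omega(r)}{\log r}\le\frac{\pi-2d}{\pi+2d}$;
\item[(ii)] $I$ is the set of slopes of a parabolic semigroup with generator $G\in C^{2,\omega}(\overline\D)$;
\item[(iii)] $I$ is the set of slopes of an orbit of a parabolic self-map $\varphi\in C^{2,\omega}(\overline\D)$.
\end{enumerate}
In {\rm(ii)} one can also require that $G$ be holomorphic in $\C\setminus[1,+\infty)$ and that every $\varphi_t$ belong to $C^{2,\omega}(\overline\D)$.
\end{theorem}

If $0\in I$, the second condition in (i) is automatic. Thus the set of slopes $[-\pi/2,\pi/2]$ of \cite{CDG} occurs for a generator lying in $C^{2,\beta}(\overline\D)$ for all $\beta<1$, but for none in $C^{2,1}(\overline\D)$. If $0\notin I$, the best H\"older exponent of $G''$ is $(\pi-2d)/(\pi+2d)$, and it is attained.

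The examples come from a more precise result, in which the size of $G$ is prescribed from both sides. Define the \textsl{profile} of $G$ by
\[
L_G(s):=\log\frac{1-r^2}{2|G(r)|},\qquad r=\tanh\frac s2,\quad s\ge0 .
\]
For a parabolic semigroup, $L_G$ is non-decreasing, $2$-Lipschitz and unbounded (see Section~2). We denote increments by $L[u,v]:=L(v)-L(u)$, and $\asymp$ means equality up to factors bounded away from $0$ and $\infty$.

\begin{theorem}\label{T2}
Let $L\colon[0,+\infty)\to\R$ be non-decreasing, $2$-Lipschitz and unbounded, and let $I\subset[-\pi/2,\pi/2]$ be a closed interval, possibly a point. A parabolic semigroup with set of slopes $I$ and with $L_G-L$ bounded exists if and only if the following three conditions hold.
\begin{enumerate}
\item[(A)] There is $C\ge0$ such that, for every $\varepsilon>0$ and some $u(\varepsilon)$,
\[
L[u,v]\le(\kappa_I+\varepsilon)(v-u)+C\quad\text{whenever } v\ge u\ge u(\varepsilon).
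\]
\item[(B)] If $I\neq\{0\}$, then $2s-L(s)\to+\infty$ as $s\to+\infty$.
\item[(C)] If $I$ contains $\pi/2$ or $-\pi/2$, then there are $C\ge0$ and intervals $[u_n,v_n]$ with $u_n\to+\infty$ and $L[u_n,v_n]\to+\infty$ such that
\[
L[u,v]\le v-u+C\quad\text{whenever } u_n\le u\le v\le v_n .
\]
\end{enumerate}
In that case $G$ can be chosen holomorphic and zero-free in $\C\setminus[1,+\infty)$, with
\begin{equation}\label{size}
|G(z)|\asymp|1-z|\exp\Big(-L\Big(\log\frac1{|1-z|}\Big)\Big),\qquad |1-z|\le1,\ z\notin[1,+\infty).
\end{equation}
\end{theorem}

For instance, take $L(s)=\nu s$ with $0<\nu\le2$. Under the condition $|G(z)|\asymp|1-z|^{1+\nu}$ in $\D$, the possible sets of slopes are:
\begin{itemize}
\item all closed intervals, if $\nu\le1$;
\item the compact subintervals of $(-\frac\pi2,\frac\pi2)$ that meet $[\frac\pi2-\frac\pi\nu,\frac\pi\nu-\frac\pi2]$, if $1<\nu<2$;
\item only $\{0\}$, if $\nu=2$.
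\end{itemize}
So for $\nu<2$ the limit in the result of \cite{ESY} cannot be replaced by two-sided bounds.

\medskip\noindent\textbf{Note:} For semigroups, the necessity of (B) is essentially the second result listed above; we prove it in a form that also covers discrete orbits. The idea of producing oscillation by successive modifications at remote scales is taken from \cite{CDG}. Here it is applied to the logarithm of the generator instead of the Koenigs domain.

\section{Proof of Theorem \ref{T2}}

We first fix some notation. The letters $c,C$ stand for positive constants that may change from line to line. Replacing $G(z)$ by $\overline{G(\bar z)}$ preserves $L_G$ and changes the sign of the slopes; we call this \textsl{reflection}.

The map $w=(1+z)/(1-z)$ conjugates $(\varphi_t)$ to a semigroup $(\psi_t)$ in $\Ha:=\{\Re w>0\}$ with generator $p(w)=2G(z)/(1-z)^2$, $\Re p\ge0$. The Koenigs function $h$, given by $h'=1/p$ and $h(1)=0$, is univalent and satisfies $h\circ\psi_t=h+t$. Put $V:=\Im h$. By a direct computation and the Schwarz--Pick lemma,
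\begin{equation}\label{SP}
L_G(s)=\log\big(e^s|h'(e^s)|\big),\qquad |h''(w)|\le\frac{\Re h'(w)}{\Re w}.
\end{equation}
Hence $0\le L_G'\le2$. Parabolicity means precisely that $L_G\to+\infty$.

We use a theorem of Betsakos and Karamanlis \cite[Theorem~1.1]{BK}, which in this setting reads: \textit{for every semigroup $(\psi_t)$ in $\Ha$ with Denjoy--Wolff point $\infty$, the function $t\mapsto|\psi_t(1)|$ is strictly increasing.} The trajectory of $1$ is therefore a graph
\begin{equation}\label{graph}
\{e^{s+i\vartheta(s)}:s\ge0\},\qquad\vartheta\colon[0,+\infty)\to(-\pi/2,\pi/2)\ \text{continuous}.
\end{equation}
The set of slopes is the cluster set of $-\vartheta$ at $+\infty$.

\begin{lemma}\label{curve}
Let $h$ be holomorphic and non-constant in $\Ha$ with $\Re h'\ge0$. Put $V=\Im h$ and $L(s)=\log(e^s|h'(e^s)|)$. Let $\Gamma\colon[0,+\infty)\to\Ha$ be a curve tending to $\infty$ along which $\Re w$ is non-decreasing and
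\begin{equation}\label{logV}
|V(w)|\le C(1+\log^+\Re w).
\end{equation}
Let $K$ be the cluster set of $\Arg w$ along $\Gamma$.
\begin{enumerate}
\item[(a)] If $K\ne\{0\}$, then $2s-L(s)\to+\infty$.
\item[(b)] If $K$ is not a point, then $\limsup_{s\to+\infty}L(s)/s\le\kappa_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=x+iy$ and note that $\partial V/\partial y=\Re h'\ge0$.

(a) Suppose that the non-decreasing function $2s-L(s)$ is bounded above. Then $|h'(x)|\ge cx$ for $x\ge1$. By the Julia--Wolff--Carath\'eodory theorem, $h'(x)/x\to\lambda\in(0,+\infty)$ and $\Re h'(w)\ge\lambda\Re w$. Thus $V(x)=o(x^2)$ and $|V(x+iy)-V(x)|\ge\lambda x|y|$. On $\Gamma$ we get
\[
\lambda x|y|\le|V(x)|+C(1+\log^+x).
\]
Since $\Gamma$ tends to $\infty$, this forces $x\to+\infty$ and $y=o(x)$. So $K=\{0\}$.

(b) The case $0\in K$ is trivial, so by symmetry we may assume $\min K>0$. Fix $0<a<\min K$. Since $K\neq\{\pi/2\}$, we have $x\to+\infty$ on $\Gamma$. For $x_1>1$ large, each line $\Re w=x\ge x_1$ meets $\Gamma$ at a point of argument greater than $a$. As $V$ is non-decreasing in $y$, the harmonic function $U(w):=C(2+\log|w|)-V(w)$ is positive in the sector $x_1+\{-\pi/2<\Arg w<a\}$, whose opening is $\pi/\kappa(a)$. Harnack's inequality gives $U(x)=O(x^{\kappa(a)})$ and $x|\nabla U(x)|=O(x^{\kappa(a)})$. Hence $x|h'(x)|=O(x^{\kappa(a)})$. Now let $a\to\min K$.
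\end{proof}

\subsection*{Necessity}
Conditions (A)--(C) are unaffected by bounded changes of $L$, so let $L=L_G$. Since $V=0$ on the trajectory of $1$, Lemma~\ref{curve}(a) gives (B). The other two conditions rest on the following statement, proved at the end of this subsection.

\medskip\noindent\textbf{Claim 1:} \textit{For each $a\in(0,\pi/2]$ there is $C_a\ge0$ with the following property. Suppose that $s_n\to+\infty$ and that $\liminf_n\min_{|s-s_n|\le\ell}\vartheta(s)\ge a$ for every $\ell>0$. Then, for every bounded sequence $\ell_n\ge0$,}
\[
\limsup_n\big(L[s_n,s_n+\ell_n]-\kappa(a)\ell_n\big)\le C_a .
\]

Condition (A) is trivial if $d=0$. If $d>0$, we may assume by reflection that $\liminf\vartheta=d$. Put $\ell=(C_d+1)/\varepsilon$. By Claim~1, $L[u,v]\le\kappa_I(v-u)+C_d+1$ whenever $u$ is large and $0\le v-u\le\ell$. Cutting a long interval into pieces of length $\ell$ and one shorter piece, we obtain (A) with $C=C_d+1$.

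For (C) we may assume $\limsup\vartheta=\pi/2$. We first find intervals $[a_n,b_n]$ with
\begin{equation}\label{tang}
a_n\to+\infty,\qquad\min_{[a_n,b_n]}\vartheta\to\pi/2,\qquad L[a_n,b_n]\to+\infty .
\end{equation}
This is immediate if $\vartheta\to\pi/2$. Otherwise there are $\varepsilon_n\to0^+$ and $b_n>a_n\to+\infty$ with
\[
\vartheta(a_n)=\frac\pi2-\varepsilon_n,\qquad\vartheta(b_n)=\frac\pi2-\varepsilon_n^3,\qquad\vartheta\ge\frac\pi2-\varepsilon_n\ \text{ on }[a_n,b_n].
\]
Since $\Re w$ is non-decreasing on the trajectory, $b_n-a_n\ge1$ for large $n$. Let $E_n$ be the arc of \eqref{graph} over $[b_n-1,b_n]$.

Hall's lemma \cite[Chapter~12]{Dur} says that the harmonic measure of a compact arc $E\subset\Ha$ in $\Ha\setminus E$, at a point $x>0$, is at least $2/3$ of the harmonic measure of $\{i|w|:w\in E\}$ in $\Ha$ at $x$. So $E_n$ has harmonic measure at least $c$ at $e^{b_n}$. The positive harmonic function $\Re\sqrt{h'}$ is comparable to $|h'|^{1/2}$. Hence there is $w_n'\in E_n$ with $|h'(w_n')|\le C|h'(e^{b_n})|$.

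At the earlier point $w_n:=e^{a_n+i\vartheta(a_n)}$, integration of \eqref{SP} along a circular arc gives $|h'(w_n)|\ge\frac12\sin\varepsilon_n\,|h'(e^{a_n})|$. Moreover, $|h'(w)|\Re w$ is non-decreasing along trajectories, by the identity $(h'\circ\psi_t)\psi_t'=h'$ and the Schwarz--Pick lemma. As $\Re w'_n\le e^{b_n}\varepsilon_n^3$, we get
\[
\tfrac12\sin^2\varepsilon_n\;e^{L(a_n)}\le|h'(w_n)|\Re w_n\le|h'(w_n')|\Re w_n'\le C\varepsilon_n^3\,e^{L(b_n)} .
\]
This proves \eqref{tang}.

Fix $M>0$. For large $n$, choose an interval $J_n\subset[a_n,b_n]$ on which $L$ increases by $M$, with equal increments on the two remaining parts of $[a_n,b_n]$. Since $L$ is Lipschitz, the lengths of these parts tend to $+\infty$. For large $n$ we have
\[
L[u,v]\le v-u+C_{\pi/2}+1\qquad\text{for all }[u,v]\subset J_n .
\]
Indeed, this is trivial if $v-u\ge M$, and a sequence of exceptions with $v-u<M$ would contradict Claim~1 with $a=\pi/2$. The constant does not depend on $M$, so (C) follows.

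\medskip\noindent\textbf{Proof of Claim 1.} We begin with two observations on $V$.

First, every zero $w$ of $V$ with $\Re w>1$ lies on the curve \eqref{graph}. Indeed, $t:=h(w)$ is real. If $t<0$, then $\psi_{-t}(w)=1$, whence $\Re w\le1$. So $t\ge0$ and $w=\psi_t(1)$.

Second, $|V(x)|\le2x|h'(x)|$ for $x\ge1$. To see this, use the Herglotz formula
\[
h'(x\xi)=i\Im h'(x)+\int_{\R\cup\{\infty\}}\frac{1-i\tau\xi}{\xi-i\tau}\,d\mu(\tau),
\]
where $\mu\ge0$ has mass $\Re h'(x)$. For $0<\xi<1$ the kernel has imaginary part $\tau(1-\xi^2)/(\xi^2+\tau^2)$, and the integral of its modulus over $0<\xi<1$ is at most $\pi/2$. The bound now follows from $V(x)=x\int_{1/x}^1\Im h'(x\xi)\,d\xi$.

Put $x_n=e^{s_n}$ and
\[
q_n(w):=\frac{h'(x_nw)}{|h'(x_n)|},\qquad V_n(w):=\frac{V(x_nw)}{x_n|h'(x_n)|}=V_n(1)+\Im\int_1^wq_n .
\]
Then $\Re q_n\ge0$, $|q_n(1)|=1$ and $|V_n(1)|\le2$. Passing to a subsequence that realizes the upper limit, we may assume that $\ell_n\to\ell$ and that $q_n\to q$, $V_n\to V_\infty$ locally uniformly. Since $|\nabla V_\infty|=|q|$, the function $V_\infty$ is not constant.

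By the first observation and the hypothesis, each compact subset of the sector $\Sigma:=\{-\pi/2<\Arg w<a\}$ contains no zero of $V_n$ for large $n$. Hence $V_\infty$ does not change sign in $\Sigma$, and $U:=|V_\infty|$ is positive and harmonic there. Map $\Sigma$ onto a half-plane by a power with exponent $\kappa(a)$ and apply Harnack's inequality. For $\lambda=e^\ell$ we obtain
\[
\lim_ne^{L[s_n,s_n+\ell_n]}=\lambda|\nabla U(\lambda)|\le CU(\lambda)\le C'\lambda^{\kappa(a)}U(1)\le2C'\lambda^{\kappa(a)},
\]
with constants depending only on $a$. \qed

\subsection*{Sufficiency}
Assume (A)--(C). By reflection we may suppose that $d\in I$, and it is enough to obtain the set of slopes $-I$.

\medskip\noindent\textbf{Step 1. Building blocks.} Let $\gamma(x)=\pi^{-1/2}e^{-x^2}$ and $\sigma(x)=1/(1+e^{-x})$. For $|\theta|\le\pi/2$ consider the entire function
\[
T_\theta(\zeta):=\int_\R\gamma(\zeta-i\theta-x)\,\sigma(\kappa(\theta)x)\,dx ,
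\]
which depends continuously on $\theta$. It has the following properties, with absolute constants.
\begin{enumerate}
\item[(T1)] $|T_\theta(s+iy)-\mathbf 1_{\{s>0\}}|\le Ce^{-|s|}$ for $|y|\le\pi$.
\item[(T2)] For $|y|\le\pi/2$ we have $\Im T_\theta(s+iy)=(y-\theta)N_{\theta,y}(s)$, where $N_{\theta,y}$ is a probability density with $N_{\theta,y}\ge c$ on $[-1,1]$.
\item[(T3)] $N_{\theta,-\pi/2}=\gamma$ if $\theta\ge0$, and $N_{\theta,\pi/2}=\gamma$ if $\theta\le0$.
\end{enumerate}
Indeed, write $\kappa=\kappa(\theta)$ and $\xi=y-\theta$. The function $x\mapsto\gamma(s+i\xi-x)$ has integral $1$ and modulus at most $C\gamma(s-x)$. Also $\sigma(\kappa x)\le e^x$ and $1-\sigma(\kappa x)\le e^{-x}$. This gives (T1).

If $|y|\le\pi/2$, then $|\xi|\le\pi/\kappa$. For $0<|\xi|<\pi/\kappa$, shifting the line of integration gives $T_\theta(s+iy)=\int\gamma(s-x)\sigma(\kappa(x+i\xi))\,dx$. Therefore $\Im T_\theta(s+iy)=\xi\,(\gamma*m)(s)$, where
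\[
0<m(x):=\frac{\sin\kappa\xi}{2\xi(\cosh\kappa x+\cos\kappa\xi)}\le\frac1{\cosh x-1},\qquad\int_\R m=1 .
\]
The upper bound shows that a fixed compact interval carries half of the mass of $m$. So $\gamma*m\ge c$ on $[-1,1]$. As $|\xi|\to\pi/\kappa$, the density $m$ tends weakly to the Dirac mass at $0$. For $\xi=0$ the imaginary part vanishes and we take $N_{\theta,y}=\gamma$. This proves (T2) and (T3).

If $d>0$, we fix $d_0\in(0,d)$ such that
\begin{equation}\label{d0}
\int_\R\ \sup_{d_0\le\theta\le d}\Im T_\theta(s+i\pi/2)\,ds\le\frac\pi2 .
\end{equation}
This is possible because, by (T1), (T2) and dominated convergence, the integral tends to $\pi/2-d$ as $d_0\to d$. If $d=0$, we put $d_0=0$.

\medskip\noindent\textbf{Step 2. Adjusting the profile.} Let $M>0$ be a number, to be chosen in Step~4. We construct a step function $\theta_0\colon[0,+\infty)\to[d_0,d]$ tending to $d$, a measurable function $\alpha\colon[0,+\infty)\to[0,2]$ and, if $I$ is not a point, disjoint compact intervals $J_n$ tending to $+\infty$, such that:
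\begin{enumerate}
\item[(1)] $A(s):=\int_0^s\alpha$ differs from $L$ by a bounded function;
\item[(2)] $\alpha\le\kappa(\theta_0)$ everywhere, and $\alpha\le1$ on each $J_n$;
\item[(3)] $\int_{J_n}\alpha\to+\infty$ if $I$ contains $\pi/2$ or $-\pi/2$, and $\int_{J_n}\alpha\ge M$ otherwise.
\end{enumerate}
For a function $k$ put $E_k(s):=\int_0^sk-L(s)$. By the \textsl{drop} of $E_k$ on an interval we mean the supremum of $E_k(u)-E_k(v)$ over $u\le v$ in that interval.

If $d=0$, let $k_0\equiv2$. If $d>0$, fix $\delta>0$ with $\kappa_I+2\delta\le\kappa(d_0)$. With $C$ and $u(\cdot)$ as in (A), choose $s_n\ge u(\delta/n)$ with $s_{n+1}-s_n\ge n(C+1)/\delta$. Let $k_0=\kappa_I$ on $[0,s_1)$ and $k_0=\kappa_I+2\delta/n$ on $[s_n,s_{n+1})$. On each $[s_n,s_{n+1}]$, the function $E_{k_0}$ has drop at most $C$ and total increment at least $1$.

In both cases $E_{k_0}$ has finite drop on $[0,+\infty)$. If $I\ne\{0\}$, then also $E_{k_0}\to+\infty$; for $d=0$ this is (B). Define $\theta_0\ge0$ by $\kappa(\theta_0)=k_0$.

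If $I$ is a point, put $k=k_0$. Otherwise, let $J_n$ be the intervals from (C) when that condition applies, and any intervals tending to $+\infty$ on which $L$ increases by $3M$ when it does not. Either way, there is $C'$ such that $L[u,v]\le v-u+C'$ for all $n$ and all $[u,v]\subset J_n$. Passing to a subsequence, we may assume that the $J_n$ are disjoint and that $E_{k_0}$ increases by at least $C'$ across each gap between consecutive ones. Put $k=1$ on $\bigcup J_n$ and $k=k_0$ elsewhere. The drop of $E_k$ on $J_n$ is at most $C'$, and it is made up across the next gap. So $E_k$ has finite drop on $[0,+\infty)$.

Now set
\[
\widetilde L(s):=\min_{0\le u\le s}\Big(L(u)+\int_u^sk\Big)=L(s)-\max_{0\le u\le s}\big(E_k(u)-E_k(s)\big).
\]
The second expression shows that $L-\widetilde L$ is non-negative and bounded. The first one, together with the monotonicity of $L$, shows that $0\le\widetilde L[u,v]\le\int_u^vk$ for $u\le v$. Thus $\alpha:=\widetilde L'$, changed on a null set, satisfies (1) and (2).

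To check (3), write $J_n=[a,b]$ and $L[a,b]=3m$, so that $b-m\ge a$. For $u\le b-m$ we have $L(u)+\int_u^bk\ge\widetilde L(b-m)+m\ge\widetilde L(a)+m$. For $b-m\le u\le b$ we have $L(u)\ge L(b)-2m\ge\widetilde L(a)+m$. Hence $\int_{J_n}\alpha=\widetilde L[a,b]\ge m$, which gives (3).

\medskip\noindent\textbf{Step 3. A family of semigroups.} A \textsl{control} is a step function $\theta$ obtained from $\theta_0$ by changing its values, on part of $\bigcup J_n$, to $\pi/2$; if $d=0$, the value $-\pi/2$ is allowed as well. In particular, $\theta_0$ is a control. By (2), $\alpha\le\kappa(\theta)$ for every control. Put
\[
F(\zeta):=\int_0^\infty\alpha(u)\,T_{\theta(u)}(\zeta-u)\,du,\qquad p(w):=w\,e^{-F(\Log w)} .
\]
By (T1), $F$ is holomorphic for $|\Im\zeta|<\pi$, and there
\begin{equation}\label{FA}
|F(\zeta)-A(\max\{\Re\zeta,0\})|\le C .
\end{equation}

Let us check that $\Re p\ge0$ in $\Ha$. By (T2) and (T3),
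\[
-\Im F(s-i\pi/2)=\int_{\{\theta\ge0\}}\alpha(u)\Big(\frac\pi2+\theta(u)\Big)\gamma(s-u)\,du\in[0,\pi].
\]
We also have $\Im F(s+i\pi/2)\in[0,\pi]$. For $d=0$ this follows by the symmetric computation. For $d>0$ it follows from \eqref{d0}, because $\alpha\le2$ and the points with $\theta(u)=\pi/2$ contribute nothing. Thus the bounded harmonic function $\Im(\zeta-F(\zeta))$ has modulus at most $\pi/2$ on the boundary of the strip $|\Im\zeta|<\pi/2$, and hence inside it. This function is an argument of $p(e^\zeta)$.

By \cite{BP}, $p$ generates a semigroup $(\psi_t)$ in $\Ha$ with Denjoy--Wolff point $\infty$. Let $\vartheta$ be its function from \eqref{graph}. We restrict $(\psi_t)$ to the invariant half-plane $\Re w>1/2$ and transfer it to $\D$ by $w=1/(1-z)$. The resulting semigroup $(\varphi_t)$ has generator
\[
G(z)=(1-z)^2p\Big(\frac1{1-z}\Big)=(1-z)\exp\big(-F(-\Log(1-z))\big),
\]
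which is holomorphic and zero-free in $\C\setminus[1,+\infty)$. By \eqref{FA} and (1), it satisfies \eqref{size}. In particular, $L_G-L$ is bounded and $(\varphi_t)$ is parabolic. Since $1-\varphi_t(0)=1/\psi_t(1)$, it remains to find a control for which the cluster set of $\vartheta$ is $I$.

We shall use the following \textsl{continuity property}. Suppose that controls $\theta^j$ differ from $\theta$ on sets whose measure within each bounded interval tends to $0$. Then $F^j\to F$ locally uniformly, by (T1). So the trajectories of $1$ converge uniformly on bounded time intervals. As $|\psi_t(1)|$ increases strictly to $+\infty$, it follows that $\vartheta^j\to\vartheta$ locally uniformly.

The next claim describes how the control steers $\vartheta$. We postpone its proof until the construction is finished.

\medskip\noindent\textbf{Claim 2:} \textit{There are absolute constants $D,C_1$, and numbers $M(\eta)$ depending only on $\eta\in(0,\pi]$, such that the following holds for every control.
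\begin{enumerate}
\item[(a)] If $\theta\le m$ on $(S,+\infty)$, where $S\ge0$, then $\limsup_{s\to+\infty}\vartheta(s)\le m$ and
\[
\vartheta(v)\le\max\{m,\vartheta(u)\}+C_1e^{S-u}\qquad\text{for }v\ge u\ge S+D .
\]
\item[(b)] If $\theta=-\pi/2$ on a bounded interval $J$ with $\int_J\alpha\ge M(\eta)$, then $\vartheta<-\pi/2+\eta$ somewhere in $J$.
\end{enumerate}
The same statements hold with $(-\theta,-\vartheta)$ in place of $(\theta,\vartheta)$.}

\medskip\noindent\textbf{Step 4. Choice of the control.} By Claim~2(a), $\vartheta\to d$ for every control equal to $\theta_0$ near $+\infty$. This settles the case $I=\{d\}$.

Otherwise, choose points $\tau_n\in I\setminus\{d,\pm\pi/2\}$ accumulating at each endpoint of $I$ different from $d$. Put $\varepsilon_n=\frac13\min\{1/n,|\tau_n-d|\}$. If $I\subset(-\pi/2,\pi/2)$, take $M=M(\pi/2-\max_{\tau\in I}|\tau|)$ in Step~2.

We construct recursively controls $\theta_n$, each equal to $\theta_0$ near $+\infty$, and an increasing sequence $R_n\ge n$. The function $\vartheta_n$ associated with $\theta_n$ will have the following property for every $1\le j\le n$:
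\begin{enumerate}
\item[$(P_j)$] on $[R_j,R_{j+1}]$ it stays at distance less than $1/j$ from $I$, and it comes closer than $1/j$ both to $d$ and to $\tau_j$.
\end{enumerate}
Once $\theta_{n-1}$ is known, we take $R_n$ so large that, for some $S\in[0,R_n-D]$,
\begin{equation}\label{ready}
\begin{gathered}
\theta_{n-1}=\theta_0\ge d-\varepsilon_n\ \text{ on }(S,+\infty),\\
C_1e^{S-R_n}<\varepsilon_n,\qquad|\vartheta_{n-1}(R_n)-d|<\varepsilon_n .
\end{gathered}
\end{equation}

Suppose that $\tau_n>d$. Let $J$ be one of the intervals from Step~2 lying to the right of $R_n$. For $\lambda\in J$, let $\theta^\lambda$ equal $\pi/2$ on $[\min J,\lambda)$ and $\theta_{n-1}$ elsewhere. By the continuity property, if $J$ is remote enough, then every $\vartheta^\lambda$ satisfies $(P_j)$ for $j<n$, as well as $|\vartheta^\lambda(R_n)-d|<\varepsilon_n$. Claim~2(a) and \eqref{ready} then give
\[
\vartheta^\lambda\ge d-2\varepsilon_n\quad\text{on }[R_n,+\infty).
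\]

Consider $H(\lambda):=\sup_{s\ge R_n}\vartheta^\lambda(s)\ge d$. By Claim~2(a), applied on $(\max J,+\infty)$ with $m=d$, the continuous functions
\[
\lambda\mapsto\max\Big\{d,\ \max_{[R_n,u]}\vartheta^\lambda\Big\}
\]
converge to $H$ uniformly on $J$ as $u\to+\infty$. So $H$ is continuous. By Claim~2(a) and \eqref{ready}, $H(\min J)\le d+2\varepsilon_n<\tau_n$. By Claim~2(b) and (3), $H(\max J)>\tau_n$ if $J$ is remote enough.

Choose $\lambda$ with $H(\lambda)=\tau_n$ and put $\theta_n=\theta^\lambda$. On $[R_n,+\infty)$ the function $\vartheta_n$ takes values in $[d-2\varepsilon_n,\tau_n]$ and has supremum $\tau_n$. Hence $(P_n)$ holds for every sufficiently large $R_{n+1}$, and the recursion can continue. If $\tau_n<d$, then $d=0$, and we argue symmetrically with the value $-\pi/2$.

Since $\theta_n=\theta_{n-1}$ on $[0,R_n]$, the controls stabilize to a control $\theta$. By the continuity property, its function $\vartheta$ satisfies every $(P_j)$ with non-strict inequalities. The cluster set of $\vartheta$ is therefore contained in $I$ and contains both endpoints of $I$. Being connected, it equals $I$.

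\medskip\noindent\textbf{Proof of Claim 2.} By symmetry it suffices to treat $(\theta,\vartheta)$. Suppose that $\theta\le m$ on an interval $J\subset[0,+\infty)$. Let $[u,v]\subset J$ be at distance $\delta\ge D$ from $\R\setminus J$, and suppose that $\vartheta\ge m+\eta$ on $[u,v]$, where $0\le\eta\le\pi$. We show that, for suitable absolute constants $D\ge1$, $C_1$ and $c$,
\begin{equation}\label{key}
\vartheta(v)-\vartheta(u)\le C_1e^{-\delta}-c\eta\,(A[u,v]-2).
\end{equation}

In the integral defining $F$, use (T2) on $J$ and (T1) off $J$. For $s\in[u,v]$ this gives $-\Im F(s+i\vartheta(s))\le Y(s)-X(s)$, where
\[
X(s):=c\eta\,A[s-1,s+1],\qquad Y(s):=Ce^{-\dist(s,\R\setminus J)} .
\]
Taking $c$ small and $D$ large, we have $X,Y\in[0,1]$. Consequently $\tan(Y-X)\le4Y-X$.

The curve $\zeta(t)=\Log\psi_t(1)$ satisfies $\zeta'=e^{-F(\zeta)}$. By Step~3, $|\Im F(\zeta)|<\pi$. Since $\Re\zeta'\ge0$ by \cite{BK}, we have in fact $|\Im F(\zeta)|\le\pi/2$. Therefore, as long as $s=\Re\zeta\in[u,v]$,
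\[
\Im\zeta'\le\tan\big(Y(s)-X(s)\big)\Re\zeta'\le\big(4Y(s)-X(s)\big)\Re\zeta' .
\]
Integration gives $\vartheta(v)-\vartheta(u)\le\int_u^v(4Y-X)\,ds$. If $v-u\ge1$, then $\int_u^vA[s-1,s+1]\,ds\ge A[u,v]$; otherwise $A[u,v]\le2$. This proves \eqref{key}.

For the inequality in (a), we may assume $\vartheta(v)>m$. Apply \eqref{key} with $\eta=0$ on $[u',v]$, where $u'$ is the last point of $[u,v]$ at which $\vartheta\le m$, or $u'=u$ if there is none. Next, since $A\to+\infty$ and $\vartheta$ is bounded, \eqref{key} shows that $\vartheta\ge m+\eta$ cannot hold on a half-line for any $\eta>0$. So $\liminf\vartheta\le m$, and the inequality just proved yields $\limsup\vartheta\le m$.

For (b), take $m=-\pi/2$ and obtain $[u,v]$ by removing a piece of length $D$ from each end of $J$. If $\vartheta\ge-\pi/2+\eta$ on $[u,v]$, then \eqref{key} gives $-\pi\le C_1-c\eta\,(M(\eta)-4D-2)$. This is false when $M(\eta)$ is large enough. The proofs of the claim and of Theorem~\ref{T2} are complete. \qed

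\section{Proof of Theorem \ref{T1}}

Put $\Lambda(s):=s-\log\omega(e^{-s})$. Since $\kappa_I-1=(\pi-2d)/(\pi+2d)$, condition (i) says that
\begin{equation}\label{Lam}
2s-\Lambda(s)\to+\infty\qquad\text{and}\qquad\limsup_{s\to+\infty}\Lambda(s)/s\le\kappa_I .
\end{equation}

\subsection*{Condition (i) implies (ii) and (iii)}
There is a non-increasing function $k$ with values in $[\kappa_I,2]$ such that $k\to\kappa_I$ and $\int_0^sk-\Lambda(s)\to+\infty$. Indeed, if $d=0$, take $k\equiv2$. If $d>0$, take
\[
k(s)=\min\Big\{2,\ \kappa_I+s^{-1/2}+\sup_{u\ge s}\big(\Lambda(u)/u-\kappa_I\big)^+\Big\},
\]
so that $\int_0^sk\ge sk(s)\ge\Lambda(s)+\sqrt s$ for large $s$.

Choose successive disjoint intervals $J_n$ of length $n$ such that $\int_0^sk-\Lambda(s)\ge n^2$ for $s\ge\min J_n$. Define $L$ by $L(0)=0$, $L'=1$ on $\bigcup J_n$, and $L'=k$ elsewhere. Then $L\ge\Lambda-C$, and $L$ satisfies (A), (B) and (C). Theorem~\ref{T2} provides a parabolic semigroup with set of slopes $I$ whose generator is holomorphic in $\C\setminus[1,+\infty)$ and satisfies there
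\[
|G(z)|\le C|1-z|^2\omega(|1-z|),\qquad|1-z|\le1 .
\]
For $z\in\D$ close to $1$, apply Cauchy's estimates on the disc of radius $|1-z|/2$ centred at $z$; away from $1$, use compactness. We obtain
\[
|G''(z)|\le C\omega(|1-z|),\qquad|G'''(z)|\le C\,\frac{\omega(|1-z|)}{|1-z|},\qquad z\in\D .
\]
Let $z,z'\in\D$ and $\delta=|z-z'|$. If $|1-z|\le2\delta$, the first bound gives $|G''(z)-G''(z')|\le C\omega(\delta)$. Otherwise the segment $[z,z']$ is at distance at least $\delta$ from $1$, and the second bound gives the same conclusion. Thus $G\in C^{2,\omega}(\overline\D)$, which proves (ii).

Differentiating the flow equation, we get
\[
\varphi_t'=\exp\int_0^tG'(\varphi_u)\,du,\qquad\varphi_t''=\varphi_t'\int_0^tG''(\varphi_u)\varphi_u'\,du .
\]
So $\varphi_t$ and $\varphi_t'$ are Lipschitz in $\D$, locally uniformly in $t$. Since $r\le C\omega(r)$ for $r\le2$, the second formula then gives $\varphi_t\in C^{2,\omega}(\overline\D)$. Finally, $G(z)/(1-z)\to0$ as $z\to1$ in $\D$, and hence $\frac{d}{dt}\Log(1-\varphi_t(0))\to0$. The cluster set of $\Arg(1-\varphi_t(0))$ along the integers is therefore still $I$, and $\varphi=\varphi_1$ satisfies (iii).

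\subsection*{Each of (ii) and (iii) implies (i)}
We pass to $\Ha$ by $w=(1+z)/(1-z)$. In case (ii), let $p(w)=2G(z)/(1-z)^2$. In case (iii), let $f$ be the self-map of $\Ha$ conjugate to $\varphi$, and let
\[
p(w):=f(w)-w=\frac{2(\varphi(z)-z)}{(1-z)(1-\varphi(z))} .
\]
In both cases $p\not\equiv0$ and $\Re p\ge0$; for (iii) this is Julia's lemma. Taylor's formula at $z=1$ gives a constant $b$ such that
\[
p(w)=b+O\big(\omega(1/|w|)\big)\qquad\text{as }w\to\infty\text{ in }\Ha .
\]
If $b\ne0$, every trajectory is asymptotic to $bt$ and every orbit to $bn$, so there is a single slope. Hence $b=0$.

Let $h'=1/p$, $h(1)=0$, $V=\Im h$ and $L(s)=\log(e^s|h'(e^s)|)$. Then $L\ge\Lambda-C$. So \eqref{Lam} follows from Lemma~\ref{curve} once we find a curve $\Gamma$ as in that lemma with $K=-I$. In case (ii) we take the trajectory of $1$.

In case (iii), let $\Gamma$ be the polygonal line through the given orbit $(w_n)$. Along it $\Re w$ is non-decreasing, and $K=-I$ because $w_{n+1}-w_n\to0$. It remains to check \eqref{logV}.

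By the Schwarz--Pick lemma, the hyperbolic distances from $w_n$ to $w_{n+1}$ are bounded. Hyperbolic discs in $\Ha$ are convex, so the distances from $w_n$ to the points $w=w_n+\tau p(w_n)$, $0\le\tau\le1$, are bounded too. Thus, uniformly in $n$ and $\tau$,
\[
\Re w\asymp\Re w_n,\qquad\Re p(w)\asymp\Re p(w_n),\qquad|p(w)|\asymp|p(w_n)| .
\]
From $|p'(w)|\le\Re p(w)/\Re w$ we get $|p(w)-p(w_n)|\le C|p(w_n)|\Re p(w_n)/\Re w_n$. Consequently,
\[
\Big|\frac{dV(w)}{d\tau}\Big|=\Big|\Im\frac{p(w_n)}{p(w)}\Big|\le\Big|\frac{p(w_n)}{p(w)}-1\Big|\le C\,\frac{\Re p(w_n)}{\Re w}=C\,\frac d{d\tau}\log\Re w .
\]
Integration along $\Gamma$ gives \eqref{logV} and completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BP} E.\,Berkson and H.\,Porta, Semigroups of analytic functions and composition operators, Michigan Math. J. {\bf 25} (1978), 101--115.

\bibitem{Bet} D.\,Betsakos, On the asymptotic behavior of the trajectories of semigroups of holomorphic functions, J. Geom. Anal. {\bf 26} (2016), 557--569.

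\bibitem{BK} D.\,Betsakos and N.\,Karamanlis, On the monotonicity of the speeds for semigroups of holomorphic self-maps of the unit disk, Trans. Amer. Math. Soc. {\bf 377} (2024); arXiv:2209.09505.

\bibitem{BCD} F.\,Bracci, M.\,D.\,Contreras, and S.\,D\'{\i}az-Madrigal, Continuous Semigroups of Holomorphic Self-maps of the Unit Disc. Springer, 2020.

\bibitem{BCDG} F.\,Bracci, M.\,D.\,Contreras, S.\,D\'{\i}az-Madrigal, and H.\,Gaussier, Non-tangential limits and the slope of trajectories of holomorphic semigroups of the unit disc, arXiv:1804.05553.

\bibitem{BCDGZ} F.\,Bracci, M.\,D.\,Contreras, S.\,D\'{\i}az-Madrigal, H.\,Gaussier, and A.\,Zimmer, Asymptotic behavior of orbits of holomorphic semigroups, arXiv:1810.07947.

\bibitem{CCR1} M.\,D.\,Contreras, F.\,J.\,Cruz-Zamorano, and L.\,Rodr\'{\i}guez-Piazza, The slope problem in discrete iteration, arXiv:2406.08389.

\bibitem{CCR2} M.\,D.\,Contreras, F.\,J.\,Cruz-Zamorano, and L.\,Rodr\'{\i}guez-Piazza, Examples in discrete iteration of arbitrary intervals of slopes, arXiv:2411.11975.

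\bibitem{CD} M.\,D.\,Contreras and S.\,D\'{\i}az-Madrigal, Analytic flows on the unit disk: angular derivatives and boundary fixed points, Pacific J. Math. {\bf 222} (2005), 253--286.

\bibitem{CDG} M.\,D.\,Contreras, S.\,D\'{\i}az-Madrigal, and P.\,Gumenyuk, Slope problem for trajectories of holomorphic semigroups in the unit disc, Comput. Methods Funct. Theory {\bf 15} (2015), 117--124; arXiv:1406.3614.

\bibitem{CZ} F.\,J.\,Cruz-Zamorano and K.\,Zarvalis, Extremal rate of convergence in continuous dynamics, arXiv:2510.20953.

\bibitem{Dur} P.\,L.\,Duren, Theory of $H^p$ Spaces. Academic Press, New York, 1970.

\bibitem{EJ} M.\,Elin and F.\,Jacobzon, Parabolic type semigroups: asymptotics and order of contact, arXiv:1309.4002.

\bibitem{ESY} M.\,Elin, D.\,Shoikhet, and F.\,Yacobzon, Linearization models for parabolic type semigroups, J. Nonlinear Convex Anal. {\bf 9} (2008), 205--214.

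\bibitem{Kel} G.\,Kelgiannis, Trajectories of semigroups of holomorphic functions and harmonic measure, arXiv:1902.03426.
\end{thebibliography}
\end{document}
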